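\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lead}{in}

\begin{document}

\title[Symplectic resolutions via leading forms]
{Symplectic resolutions of $\C^4/(\Z_{n+1}\wr\Z_2)$ via leading forms}
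\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreatta and Wi\'sniewski classified the symplectic resolutions of
$\C^4/(\Z_{n+1}\wr\Z_2)$ by the chambers of a hyperplane arrangement. We
give an elementary proof. The leading forms of sections of line bundles on
the Hilbert scheme resolution are read off an arrangement of lines in a
half-plane, and the walls are the places where three of these lines meet.
The proof uses no minimal model program, quiver varieties or Poisson
deformations.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 1$ and let $Y=\C^4/(\Z_{n+1}\wr\Z_2)$ be the symmetric square of
the Du Val singularity of type $\bA_n$. Our subject is the set of its {\it
symplectic resolutions}. These are the morphisms $X'\to Y$, taken up to
isomorphism over $Y$, such that
\begin{itemize}
\item $X'$ is a smooth variety, projective and birational over $Y$,
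\item the standard $2$-form $\omega$ on the smooth part of $Y$ extends to
  a symplectic form on $X'$.
\end{itemize}

The surface $\C^2/\Z_{n+1}$ has just one resolution of this kind, its
minimal resolution $S$. The $4$-fold $Y$ has the resolution
$X=\Hilb^2(S)$, and further ones obtained from $X$ by flops.

These flops were studied by Fu \cite{Fu}, and all the resolutions were
classified by Andreatta and Wi\'sniewski \cite[Thm.~1.1]{AW}. Their proof
rests on the classification of small symplectic contractions of $4$-folds
\cite{WW} and on the termination of flops \cite{Matsuki}. It then follows
the components of the central fiber through $n(n+1)/2$ Mukai flops.
Bellamy \cite{Bellamy} counted the resolutions for all wreath products, by
means of Poisson deformations and symplectic reflection algebras. Bellamy
and Craw \cite{BC} found the chambers for all wreath products from an
\'etale local description of quiver varieties. With Schedler \cite{BCS}
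they replaced that description by a general GIT criterion, which is
verified using Crawley-Boevey's results on moment maps, Kirwan
surjectivity and semismallness. These later theorems are far more general
than the one of \cite{AW}. Our aim is to show that the original theorem
needs none of this theory: it follows from one computation with
polynomials and textbook facts about toric surfaces, $\Hilb^2$ and
$\Proj$.

In Section \ref{sections} we make the computation, Proposition
\ref{leading}, which gives the leading forms of sections of line bundles
on $X$. Such leading terms were studied for Hilbert schemes of toric
surfaces by Cavey \cite{Cavey}, and the divisibility in the first half of
our proof is a version of a lemma in \cite[\S 3.2]{Cavey}. Cavey, Gorsky,
Oblomkov and Turner \cite{CGOT1,CGOT2} used them to find the birational
models of the Hilbert scheme of the blown-up plane. In method, this is the
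closest earlier work.

In Section \ref{construction} we construct a resolution for each chamber
directly, without crossing any wall. Passing to leading forms degenerates
the candidate to a variety covered by copies of $\C^4$ and by limits of
open subsets of $X$, and this proves smoothness. The filtration and the
finite generation argument are modeled on those of Braverman, Finkelberg
and Nakajima for Coulomb branches, \cite[\S 6]{BFN}, see also
\cite{BFN2}. The copies of $\C^4$ are the usual charts of hypertoric
geometry \cite{BD}, and the degeneration is the Rees construction, as in
\cite{Anderson}. We borrow ideas from these papers, but use none of their
results.

In Section \ref{structure} we check that the list is complete and has no
repetitions. The outcome is the theorem of Andreatta and Wi\'sniewski, in
the following precise form.

\begin{theorem}\label{main}
  Let $V\simeq\R^{n+1}$ be spanned by the simple roots $e_0$ and
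  $e_1,\dots,e_n$ of $\bA_1\oplus\bA_n$, and put $e_{ij}=e_i+\dots+e_j$
  for $1\leq i\leq j\leq n$. The hyperplanes $(e_0-e_{ij})^\perp$ cut the
  interior of the cone $\Mov=\langle e_0,\dots,e_n\rangle^\vee\subset
  V^\vee$ into open chambers, and these chambers are in bijection with the
  symplectic resolutions of $Y$. More precisely, there is an
  identification $V^\vee=N^1(X/Y)$ under which $\Mov$ is the movable cone
  of $X$, and the bijection sends a resolution to its ample cone.
\end{theorem}

\section{Notation and preliminaries}

We work over $\C$ and write $c_+=\max(c,0)$.

\subsection{Symplectic resolutions}
We start with a standard observation.

\begin{lemma}\label{etale}
  The birational map $X''\dashrightarrow X'$ between two symplectic
  resolutions of $Y$ is an isomorphism in codimension $1$. If it is
  regular, then it is an isomorphism.
\end{lemma}

\begin{proof}
  By properness the map is regular in codimension $1$. It preserves the
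  nowhere vanishing form $\omega\wedge\omega$. So on its domain it is
  \'etale and birational, hence an open immersion. The same holds for its
  inverse. If the map is regular, then it is also proper, hence onto.
\end{proof}

Accordingly, we identify line bundles, and their global sections, on all
symplectic resolutions of $Y$.

\subsection{The surface}\label{surface}
For the toric facts used here see \cite{Fulton}. Write
$\C^2/\Z_{n+1}=\Spec\C[x^{-1},z,xz^{n+1}]$. The surface $S$ is covered by
the affine planes
$$U_i=\Spec\C[xz^{i+1},\,x^{-1}z^{-i}],\qquad 0\leq i\leq n,$$
with origins $p_i$. For $1\leq i\leq n$ the exceptional curve $C_i$ joins
$p_{i-1}$ to $p_i$ and has coordinate $xz^i$.

Integers $0=m_0\leq m_1\leq\dots\leq m_n$ define a convex function
$$f(a)=\sum_{i=0}^n(a-m_i)_+$$
and a line bundle $L$ on $S$, generated on $U_i$ by the rational function
$g_i=x^{m_i}z^{f(m_i)}$. Since $g_i/g_{i-1}=(xz^i)^{m_i-m_{i-1}}$, we have
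$L\cdot C_i=m_i-m_{i-1}$. The polygon of $L$ is the region above the graph
of $f$, that is,
$$H^0(S,L)=\bigoplus_{a\in\Z}x^az^{f(a)}\C[z].$$
If the $m_i$ are distinct, the non-vanishing locus of the section $g_i$
is $U_i$.

\subsection{The Hilbert scheme}\label{hilbert}
The variety $X=\Hilb^2(S)$ is the quotient of the blow-up of the diagonal
in $S\times S$ by the involution $\sigma$ exchanging the factors. The map
$\pi:X\to S^{(2)}\to Y$ is a symplectic resolution, cf.~\cite{Beauville}.
Its exceptional locus $E$ has $n+1$ components. The divisor $E_0$ of
non-reduced subschemes is ruled by the non-trivial fibers of $X\to
S^{(2)}$, whose class we call $e_0$. For $i\geq1$, the curves
$\{\{p,q\}:p\in C_i\}$, with $q\notin\bigcup C_j$ fixed, sweep out a dense
subset of a divisor $E_i$; we call their class $e_i$. The matrix
$-(E_i\cdot e_j)$ is the Cartan matrix of $\bA_1\oplus\bA_n$.

The $\sigma$-antisymmetric functions on the blow-up form a line bundle
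$\cO_X(1)$. Its square is $\cO_X(-E_0)$ and it is ample over $S^{(2)}$.
For $\theta=(t,m_1,\dots,m_n)$, with $t\geq0$ an integer and $m_i$ as
above, let $\cL_\theta$ be the descent of $L\boxtimes L$ to $X$, twisted
by $\cO_X(t)$. Then
\begin{equation}\label{degrees}
  \cL_\theta\cdot e_0=t,\qquad \cL_\theta\cdot e_i=m_i-m_{i-1}
  \quad(1\leq i\leq n).
\end{equation}
Since $Y$ is a finite quotient of $\C^4$, the group $\Cl(Y)$ is torsion,
so the $n+1$ divisors $E_i$ span $\Pic(X)\otimes\R$. In view of
\eqref{degrees}, the $e_i$ form a basis of $V=N_1(X/Y)$, and
$\Pic(X)\otimes\R=N^1(X/Y)=V^\vee$ has coordinates $t,m_1,\dots,m_n$. In
these coordinates
$$\Mov=\{t\geq0,\ 0=m_0\leq m_1\leq\dots\leq m_n\},\qquad
(e_0-e_{ij})^\perp=\{t=m_j-m_{i-1}\}.$$
Thus a chamber is determined by the signs of the numbers $t-(m_j-m_i)$,
$0\leq i<j\leq n$. From now on $\theta$ always denotes an integral point
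of $\Mov$.

Let $(x,z)$ and $(y,w)$ be the coordinates on the two factors of $S\times
S$. Put
$$P=\C[x^{\pm1},y^{\pm1},z,w],\qquad I=(y-x,\,w-z)\subset P.$$
A section of $\cL_\theta$ is a section of $L\boxtimes L$ which has parity
$(-1)^t$ and vanishes to order at least $t$ along the diagonal. Therefore
$R_\theta=H^0(X,\cL_\theta)$ is given by
\begin{equation}\label{R}
  R_\theta=\Big\{F\in I^t\cap\bigoplus_{a,b\in\Z}
  x^ay^bz^{f(a)}w^{f(b)}\C[z,w]\ :\ \sigma F=(-1)^tF\Big\}.
\end{equation}
Sections multiply as elements of $P$, and $R_0=\C[Y]$. The space
$R_\theta$ is graded both by the total degree in $x,y$ and by the total
degree in $z,w$.

\section{Sections and their leading forms}\label{sections}

\subsection{Leading forms}
The {\it width} of a monomial $x^ay^bz^cw^d$ is $b-a$. The width of a
non-zero $F\in P$ is the largest width of its terms, and the sum of the
terms of that width is the {\it leading form} $\lead(F)$. We have
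$\lead(FF')=\lead(F)\lead(F')$. By symmetry, elements of $R_\theta$ have
non-negative width. For integers $a\leq b$ put
\begin{equation}\label{mu}
  \mu_\theta(a,b)=x^ay^b\,z^{f(a)}\,w^{f(b)}\,(w-z)^{(t+a-b)_+}.
\end{equation}

\begin{proposition}\label{leading}
  The leading forms of the elements of $R_\theta$ span the space
  $$G_\theta=\bigoplus_{a<b}\mu_\theta(a,b)\,\C[z,w]\ \oplus\
  \bigoplus_a\mu_\theta(a,a)\,\C[z+w,zw].$$
  Every non-zero element of one of these summands is a leading form.
\end{proposition}

\begin{proof}
  Let $F\in R_\theta$. We may assume that $F$ is homogeneous in $x,y$, so
  that $\lead(F)=x^ay^bh(z,w)$. Put $N=b-a$. By symmetry $F=(xy)^a\Phi$,
  where $\Phi\in I^t$ is a polynomial, homogeneous of degree $N$ in $x,y$.
  Hence
  $$N!\,h=\partial_y^N\Phi\in I^{(t-N)_+}.$$
  Setting $x=y=1$ we see that $(w-z)^{(t-N)_+}$ divides $h$. By \eqref{R}
  so does $z^{f(a)}w^{f(b)}$, and thus
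  $\lead(F)\in\mu_\theta(a,b)\C[z,w]$. If $a=b$ then $F=\lead(F)$, and an
  element of $\mu_\theta(a,a)\C[z,w]$ lies in $R_\theta$ exactly when its
  second factor is symmetric.

  It remains to realize $h\mu_\theta(a,b)$ as a leading form when
  $N=b-a>0$ and $0\ne h\in\C[z,w]$. The slopes $d_l=f(a+l)-f(a+l-1)$
  satisfy $0\leq d_1\leq\dots\leq d_N$. Put
  $$F=(xy)^a(zw)^{f(a)}(w-z)^{(t-N)_+}
  \big(h\,yw^{d_1}\pm\sigma(h)\,xz^{d_1}\big)
  \prod_{l=2}^N\big(yw^{d_l}-xz^{d_l}\big).$$
  Then $\lead(F)=h\mu_\theta(a,b)$. In a term containing $x^{a+p}$ the
  exponent of $z$ is at least $f(a)+d_1+\dots+d_p=f(a+p)$, and likewise
  for $y$ and $w$. For the other two conditions in \eqref{R}, note that
  antisymmetric elements of $P$ lie in $I$. If $N\leq t$ we take the minus
  sign, and $F$ has exactly $t$ antisymmetric factors. If $N>t$ the last
  product already lies in $I^t$, and we take the sign which gives $\sigma
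  F=(-1)^tF$.
\end{proof}

\subsection{Base points}
Each hyperplane of Theorem \ref{main} is detected by one point of $X$.

\begin{corollary}\label{basepoints}
  For $0\leq i<j\leq n$, the point $\{p_i,p_j\}\in X$ is a base point of
  $\cL_\theta$ if and only if $t>m_j-m_i$.
\end{corollary}

\begin{proof}
  The monomial $M=x^{m_i}y^{m_j}z^{f(m_i)}w^{f(m_j)}$ generates
  $L\boxtimes L$ on $U_i\times U_j$. So $F\in R_\theta$ is non-zero at
  $\{p_i,p_j\}$ if and only if $M$ occurs in $F$. If $t\leq m_j-m_i$, then
  $M=\mu_\theta(m_i,m_j)$ is the leading form of a section.

  Conversely, suppose that $M$ occurs in $F$. We may assume that $F$ is
  homogeneous for both gradings. Then
  $\lead(F)\in\mu_\theta(m_i-c,m_j+c)\C[z,w]$ for some $c\geq0$. The
  slopes of $f$ are at most $i$ to the left of $m_i$, and at least $j+1$
  to the right of $m_j$. Since $\lead(F)$ and $M$ have the same degree in
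  $z,w$, we get
  $$(j+1-i)\,c+(t+m_i-m_j-2c)_+\leq 0.$$
  Hence $c=0$ and $t\leq m_j-m_i$.
\end{proof}

\section{Construction of the resolutions}\label{construction}

\subsection{The set-up}\label{setup}
In this section $\theta$ lies in a chamber. We put
$$R=\bigoplus_{k\geq0}R_{k\theta},\qquad G=\bigoplus_{k\geq0}G_{k\theta},
\qquad X_\theta=\Proj R.$$
Thus $G$ is the graded ring associated with the filtration of $R$ by
width.

For $s\in R_\theta$ let $W_s\subset X$ be the locus where $s\neq0$. Its
ring of functions is $R[s^{-1}]_0$, by \cite[II.5.14]{Hartshorne}. So
whenever $W_s$ is affine, the natural map $X\dashrightarrow X_\theta$
identifies it with the open set $D_+(s)\subset X_\theta$. This applies to
the sections
$$s_i=\mu_\theta(m_i,m_i)=g_i(x,z)\,g_i(y,w)\,(w-z)^t,\qquad 0\leq i\leq n.$$
Indeed, $\Hilb^2(U_i)$ is projective over the affine variety $U_i^{(2)}$,
and $W_{s_i}$ is the subset of $\Hilb^2(U_i)$ where the section $w-z$ of
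the ample bundle $\cO(1)$ is non-zero. It consists of the subschemes of
$U_i$ on which $z$ is not constant, as in the construction of Atiyah and
Hitchin \cite{AH}. In particular, $W_{s_i}$ meets both $E_0$ and $E_i$.

\subsection{An arrangement of lines}
The exponents of $z$, $w$ and $w-z$ in \eqref{mu} are sums of positive
parts of the linear forms
\begin{equation}\label{forms}
  a-m_l,\qquad b-m_l,\qquad t+a-b
\end{equation}
in the variables $\theta$ and $v=(a,b)$. Consequently, for arbitrary
integral points $\theta',\theta''$ of $\Mov$,
\begin{equation}\label{mult}
  \mu_{\theta'}(v')\,\mu_{\theta''}(v'')=\mu_{\theta'+\theta''}(v'+v'')
\end{equation}
provided that no form \eqref{forms} has strictly opposite signs at
$(\theta',v')$ and $(\theta'',v'')$.

For our fixed $\theta$ the forms \eqref{forms} define distinct lines in
the half-plane $a\leq b$. They meet each other, and the boundary, at the
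{\it vertices}
\begin{equation}\label{vertices}
  (m_i,m_j)\quad(i\leq j),\qquad (m_i,m_i+t),\qquad (m_i-t,m_i).
\end{equation}
No three of the lines are concurrent, precisely because $t\neq m_j-m_i$.
The picture shows a case with $n=2$; the vertices on the boundary are
white.
\begin{center}
\begin{tikzpicture}[scale=0.3]
  \draw[dashed] (-1.5,-1.5)--(8,8) node[right] {$a=b$};
  \draw (-5.5,-1.5)--(6,10) node[right] {$b-a=t$};
  \foreach \m/\i in {0/0,2/1,5/2}{
    \draw (\m,\m)--(\m,10.5) node[above] {$m_{\i}$};
    \draw (\m,\m)--(-6,\m) node[left] {$m_{\i}$};}
  \foreach \a/\b in {0/2,0/5,2/5,0/4,2/6,5/9,-4/0,-2/2,1/5}
    \fill (\a,\b) circle (0.22);
  \foreach \m in {0,2,5}
    \draw[fill=white] (\m,\m) circle (0.25);
\end{tikzpicture}
\end{center}

\begin{lemma}\label{charts}
  The algebra $G$ is finitely generated, and $\Proj G$ is covered by the
  open sets $D_+(\mu_\theta(v))$, where $v$ runs over the vertices. If $v$
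  is not one of the boundary vertices $(m_i,m_i)$, then
  $D_+(\mu_\theta(v))\simeq\C^4$.
\end{lemma}

\begin{proof}
  The planes $a=km_l$, $b=km_l$ and $b-a=kt$ cut the wedge $\{k\geq0,\
  a\leq b\}\subset\R^3$ into finitely many strictly convex rational cones.
  On the lattice points of each cone the map
  $(k,v)\mapsto\mu_{k\theta}(v)$ turns sums into products, by
  \eqref{mult}. By Gordan's lemma, every $\mu_{k\theta}(v)$ is therefore a
  product of members of a finite set of such elements $\mu$. Since $1,z$
  is a basis of $\C[z,w]$ over $\C[z+w,zw]$, the algebra $G$ is generated
  by $z+w$, $zw$, these $\mu$, and the products $z\mu$ for those $\mu$
  which have positive width.

  An edge of one of the cones either lies in the plane $k=0$ or is spanned
  by $(1,v)$ with $v$ a vertex. So for any $\mu=\mu_{k\theta}(a,b)$ with
  $k>0$, some power $\mu^r$ is divisible in $G$ by $\mu_\theta(v)$ for a
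  vertex $v$. If $h\mu\in G_{k\theta}$ with $h\in\C[z,w]$, the same is
  true of $(h\mu)^{r+1}=(h^{r+1}\mu)\mu^r$. This proves that our open sets
  cover $\Proj G$.

  Finally, let $v$ be a vertex off the boundary. Exactly two of the forms
  \eqref{forms} vanish at $(\theta,v)$. Let $\ell_1,\ell_2\in\{a,b,a-b\}$
  be their parts involving $a,b$, and let $\zeta_1,\zeta_2\in\{z,w,w-z\}$
  be the corresponding factors in \eqref{mu}. Then $\ell_1,\ell_2$ are
  coordinates on the lattice $\Z^2$, and $\C[\zeta_1,\zeta_2]=\C[z,w]$.
  Take $u\in\Z^2$ and $k\gg0$. The point $kv+u$ is off the boundary, and
  each of the remaining forms has the same sign at $(k\theta,kv+u)$ as at
  $(\theta,v)$. These forms thus contribute exponents linear in $u$ to the
  ratio below, so that
  $$\mu_{k\theta}(kv+u)/\mu_\theta(v)^k=
  \xi_1^{p}\,\xi_2^{q}\,\zeta_1^{p_+}\zeta_2^{q_+},
  \qquad p=\ell_1(u),\quad q=\ell_2(u).$$
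  Here $\xi_1,\xi_2$ do not depend on $u$ or $k$; up to factors from
  $\C(z,w)^*$ they are the monomials in $x,y$ given by the basis dual to
  $\ell_1,\ell_2$. The coordinate ring of $D_+(\mu_\theta(v))$ is the
  increasing union of the spaces $G_{k\theta}/\mu_\theta(v)^k$, which is
  $$\bigoplus_{p,q\in\Z}\xi_1^p\,\xi_2^q\,\zeta_1^{p_+}\zeta_2^{q_+}\,
  \C[\zeta_1,\zeta_2]=
  \C[\xi_1\zeta_1,\ \xi_1^{-1},\ \xi_2\zeta_2,\ \xi_2^{-1}].$$
  This is a polynomial ring in four variables.
\end{proof}

\subsection{The degeneration}
We now transfer this information from $\Proj G$ to $X_\theta$.

\begin{proposition}\label{smooth}
  The variety $X_\theta$ is smooth and projective over $Y$. If, for each
  vertex $v$, a section $F_v\in R_\theta$ has leading form
  $\mu_\theta(v)$, then the sets $D_+(F_v)$ cover $X_\theta$.
\end{proposition}

\begin{proof}
  Consider the Rees algebra
  $$\widetilde R=\bigoplus_{k,d\geq0}
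  \{F\in R_{k\theta}\text{ of width}\leq d\}\,\varepsilon^d.$$
  It is torsion free over $\C[\varepsilon]$, with $\widetilde
  R/(\varepsilon)=G$ and $\widetilde R/(\varepsilon-1)=R$. By induction on
  $d$, it is generated by $\varepsilon$ and lifts of the generators of
  $G$. Hence $R$ is finitely generated and $X_\theta$ is projective over
  $Y$. Using the grading by $k$, put $\cX=\Proj\widetilde R$. Then
  $\varepsilon:\cX\to\C$ is a flat family with fibers $\cX_0=\Proj G$ and
  $\cX_1=X_\theta$. A section $F$ of width $d$ gives $\widetilde
  F=F\varepsilon^d$, which restricts to $\lead(F)$ on $\cX_0$ and to $F$
  on $\cX_1$.

  The grading by $d$ defines a $\C^*$-action. Since $d\geq0$, every point
  of $\Spec\widetilde R_{k=0}$ has a limit as the parameter tends to $0$,
  and $\varepsilon$ vanishes at that limit. As $\cX$ is proper over this
  affine variety, every orbit closure in $\cX$ meets $\cX_0$. Therefore
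  {\it an invariant open subset of $\cX$ which contains $\cX_0$ is all of
  $\cX$.}

  By Lemma \ref{charts}, this applies to the union of the sets
  $D_+(\widetilde F_v)$, which gives the second assertion. By the same
  lemma and flatness, it applies to the union of the sets $D_+(\widetilde
  s_i)$ with the open set on which the morphism $\varepsilon$ is smooth.
  So $X_\theta$ is smooth outside the sets $D_+(s_i)$. But by \ref{setup}
  these are isomorphic to open subsets of $X$.
\end{proof}

\subsection{Comparison in codimension 1}
The next argument is the usual one for models defined by section rings,
cf.~\cite[\S 1]{HuKeel}.

\begin{proposition}\label{resolution}
  The morphism $X_\theta\to Y$ is a symplectic resolution, and
  $\cL_\theta$ is ample on $X_\theta$.
\end{proposition}

\begin{proof}
  Let $W$ be the union of those $W_s$, $s\in R_\theta$, which are affine.
  By \ref{setup} it is an open subset of both $X$ and $X_\theta$, and it
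  meets every $E_i$. It also contains every point $p\notin E$. Indeed,
  $\pi$ is an isomorphism over a neighborhood $\{h\neq0\}$ of $\pi(p)$,
  with $h\in R_0$. Since $Y$ is affine, some $s\in R_\theta$ is non-zero
  at $p$, and then $W_{hs}$ is affine and contains $p$. Thus $X\setminus
  W$ has codimension at least $2$.

  By Proposition \ref{smooth}, $X_\theta$ is covered by sets $D_+(F)$ with
  $F$ of degree $1$. So $A=\cO_{X_\theta}(1)$ is an ample line bundle, and
  it agrees with $\cL_\theta$ on $W$. A section of $A^k$ over $W$ extends
  to $X$, hence lies in $R_{k\theta}$, hence extends to $X_\theta$. If
  $X_\theta\setminus W$ contained a prime divisor $D$, then $A^k(D)$ would
  be globally generated for $k\gg0$, and we would get a section of $A^k$
  over $W$ with a pole along $D$. So $X_\theta\setminus W$ has codimension
  at least $2$ as well. Consequently $\omega$ extends from $W$ to the
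  smooth variety $X_\theta$, and $\omega\wedge\omega$ has no zeros there.
\end{proof}

\section{The structure of $\Mov(X/Y)$}\label{structure}

\subsection{Division into chambers}
First we determine which of the resolutions $X_\theta$ coincide.

\begin{proposition}\label{same}
  Let $\theta$ and $\theta'$ lie in chambers. Then $X_\theta\simeq
  X_{\theta'}$ over $Y$ if and only if the two chambers are equal.
\end{proposition}

\begin{proof}
  Suppose that the chambers are equal. Each vertex in \eqref{vertices} is
  a linear function $v(\theta)$ of $\theta$. The value of a form
  \eqref{forms} at $(\theta,v(\theta))$ is an expression $m_i-m_l$ or
  $m_i-m_l\pm t$, whose sign is constant on a chamber. Choose $F_v\in
  R_\theta$ and $F'_v\in R_{\theta'}$ with leading forms
  $\mu_\theta(v(\theta))$ and $\mu_{\theta'}(v(\theta'))$. By
  \eqref{mult},
  $$\lead(F_vF'_v)=\mu_{\theta+\theta'}(v(\theta+\theta')).$$
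  So, by Proposition \ref{smooth}, the products $F_vF'_v$ have no common
  zero on the symplectic resolution $X_{\theta+\theta'}$. Hence
  $\cL_\theta$ and $\cL_{\theta'}$ are globally generated on
  $X_{\theta+\theta'}$, and the birational maps from it to $X_\theta$ and
  $X_{\theta'}$ are regular. By Lemma \ref{etale} they are isomorphisms.

  For the converse, take $k$ such that $\cL_{k\theta}$ is very ample on
  $X_\theta$ over $Y$. The map $X\dashrightarrow X_\theta$ is given by the
  linear system $R_{k\theta}$, which has no fixed component on $X$. As $X$
  is smooth, the indeterminacy locus of the map is the base locus of this
  system. By Corollary \ref{basepoints}, the map is regular at
  $\{p_i,p_j\}$ if and only if $t<m_j-m_i$. Thus the resolution determines
  the chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  By Propositions \ref{resolution} and \ref{same}, each chamber $\cC$
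  gives a symplectic resolution $X_\cC$ whose ample cone contains $\cC$,
  and different chambers give different resolutions. In particular, the
  closed movable cone $\Mov(X/Y)$ contains $\Mov$. On the other hand, a
  linear system without fixed components has non-negative degree on $e_i$,
  because the curves in this class sweep out a dense subset of $E_i$. So
  $\Mov(X/Y)=\Mov$.

  Let $X'$ be any symplectic resolution of $Y$. By Lemma \ref{etale}, its
  ample cone is a non-empty open subcone of $\Mov$, so it meets some
  chamber $\cC$. For an integral point $\theta$ of the intersection,
  $$X'=\Proj\bigoplus_{k\geq0}H^0(X',\cL_{k\theta})=X_\theta=X_\cC.$$
  This proves the bijection. It also shows that the ample cone of $X_\cC$
  meets no other chamber. Being open, it is equal to $\cC$.
\end{proof}

\subsection{An example}
We conclude with the case pictured in \cite{AW}.

\begin{example}
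  Let $n=2$. We label a resolution $X'$ by the set of pairs $ij$ such that
  $X\dashrightarrow X'$ is not defined at $\{p_i,p_j\}$, that is, such
  that $t>m_j-m_i$. As $0=m_0<m_1<m_2$, the sets which occur are
  $$\emptyset,\qquad\{01\},\qquad\{12\},\qquad\{01,12\},\qquad
  \{01,12,02\}.$$
  So $\C^4/(\Z_3\wr\Z_2)$ has five symplectic resolutions. The first is
  $X$ itself, and the fourth corresponds to the arrangement of lines drawn
  in Section \ref{construction}.
\end{example}

\end{document}
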